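# Symmetry Defects and Anomaly Matching for Non-On-Site Symmetries of Quantum Spin Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the superselection theory of symmetry defects in two-dimensional spin systems from on-site symmetries to arbitrary groups of locally generated automorphisms. Under approximate Haag duality, the fusion of defects satisfies the pentagon equation up to a scalar, and this scalar is the $H^4(G,U(1))$ anomaly cocycle of the lattice symmetry. When the anomaly vanishes, the defects form a $G$-crossed braided tensor category. If the state also has the split property and a finite two-cone index, we prove anomaly matching: the lattice anomaly equals the Etingof–Nikshych–Ostrik obstruction of the action on the anyons. An example shows that Haag duality alone does not imply this equality.

## 1. Introduction

The defects of a symmetry enriched topological phase are expected to form a $G$-crossed braided extension of its anyon theory [BBCW]. Kawagoe, Vadnerkar and Wallick derived such a structure from the lattice, adapting Müger's work on conformal nets [M]. Their result, the main theorem of [KVW] and of [V, Chapter 7], assumes an on-site symmetry and bounded spread Haag duality.

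A symmetry that is not on-site may be anomalous, and there are two definitions of its anomaly. The microscopic one is a class $[\tau]\in H^4(G,U(1))$ computed from the symmetry operators alone. Kapustin and Xu [KX] and Kawagoe and Shirley [KS] defined it for finite depth circuits, building on [EN]. The macroscopic one is the obstruction $O_4\in H^4(G,U(1))$ to extending the anyon category, with its $G$-action, to a $G$-crossed braided category [ENO, CGPW]. Anomaly matching is the prediction that the two agree; see [CBVF, BBCW] for its physical origin.

We remove the on-site hypothesis from the defect theorem and use the result to prove this prediction. The precise statements are Theorems 2.5 and 2.6.

> **Theorem.** Let a group $G$ act by locally generated automorphisms and preserve a pure state with approximate Haag duality. The defects of the state satisfy the pentagon equation twisted by $\tau$. If $[\tau]$ is trivial, they form a $G$-crossed braided $\mathrm W^*$-tensor category.

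> **Theorem.** If the state also has the split property and a finite two-cone index, then $O_4=[\tau]$.

The closest earlier result that we know is the finite volume argument in [KS] that an anomalous circuit symmetry has no invariant invertible state. It corresponds to the case without anyons. The intermediate results on anyons in Section 4 follow methods of Kawahigashi, Longo and Müger [KLM], which Naaijkens brought to the lattice [N13].

The main idea is to transport each defect towards the edge of a half-plane, where it converges to the truncated symmetry itself. Coherence equations for defects then reduce to equations that do not involve the state.

Section 2 gives the setting and the statements. Section 3 constructs the defect category. Section 4 proves existence and finiteness of defects, and Section 5 proves anomaly matching. Section 6 contains the example. The facts about automorphisms that we need are proved in Appendix A.

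## 2. Setting and main results

Let $\Gamma\subset\mathbb R^2$ be uniformly discrete and relatively dense, with no site on the vertical axis. Each site carries a separable infinite-dimensional Hilbert space; Remark 2.4 explains how ordinary spins are included. For finite $F\subset\Gamma$ put $\mathfrak A_F=B(\bigotimes_{s\in F}\mathcal H_s)$. For any $\Sigma\subset\Gamma$, let $\mathfrak A_\Sigma$ be the norm closure of $\bigcup_{F\subset\Sigma}\mathfrak A_F$, and put $\mathfrak A=\mathfrak A_\Gamma$. The letter $F$ always denotes a finite set.

All Hilbert spaces are separable. Representations of properly infinite von Neumann algebras are then automatically normal [Ta, Theorem V.5.1], which we use without comment.

We label directions by $\mathbb R/\mathbb Z$, clockwise, with $0$ pointing up. Thus $(0,\frac12)$ is the right half-plane. A set of directions also denotes the set of sites seen in those directions from the origin, so an arc is a cone. We write $I\Subset J$ if $\bar I$ lies in the interior of $J$. Two arcs are *separated* if their closures are disjoint.

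Let $h=(h_s(t))_{s\in\Gamma}$ be a bounded family of self-adjoint elements of $\mathfrak A$, piecewise continuous in $t\in[0,1]$. Suppose that, uniformly in $s$ and $t$, the distance from $h_s(t)$ to the algebra of the ball of radius $r$ about $s$ decays faster than any power of $r$. The time-one evolution $\alpha^h$ of $\sum_sh_s(t)$ is called a *locally generated automorphism*. These automorphisms form a group [NSY, KSY], which contains on-site automorphisms and finite depth circuits.

### 2.1 General assumptions

**Assumption 1.** $G$ is any group, and $g\mapsto\beta_g$ is an action by locally generated automorphisms. The state $\omega$ is pure, $G$-invariant, and normal on each $\mathfrak A_F$.

We identify $\mathfrak A$ with its image on the GNS space $\mathcal H$ and put $\mathcal R(\Sigma)=\mathfrak A_\Sigma''$. These are infinite factors. A representation is *normal on* $\Sigma$ if its restriction to $\mathfrak A_\Sigma$ extends normally to $\mathcal R(\Sigma)$.

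**Assumption 2.** There is a dense set $\Theta$ of directions, none pointing at a site, such that $\mathcal R(I)'=\mathcal R(I^c)$ for all arcs $I$ with endpoints in $\Theta$.

For spin systems this follows from approximate Haag duality [O], and hence from bounded spread Haag duality. Indeed, by [L+, Theorem 2.5], exact duality then holds for all but countably many cones with a given apex and axis. The set of good pairs of endpoints is Borel, so it has full measure by Fubini's theorem. A random sequence of directions is therefore almost surely a valid $\Theta$. Whenever cone algebras occur below, the arcs have endpoints in $\Theta$.

For separated arcs put $\widehat{\mathcal R}(I\cup J)=\mathcal R((I\cup J)^c)'$. The last assumption is used only in Sections 4 and 5.

**Assumption 3.** For separated arcs $I,J$, multiplication gives an isomorphism $\mathcal R(I)\bar\otimes\mathcal R(J)\cong\mathcal R(I\cup J)$, and $\mathcal R(I\cup J)\subset\widehat{\mathcal R}(I\cup J)$ has finite index.

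This is the lattice analogue of complete rationality [KLM]. It holds, for instance, for product states and for the toric code [N12, N13].

### 2.2 Truncations and the anomaly

For subalgebras of $\mathfrak A$, write $P\preceq Q$ if $uPu^*\subset Q$ for a unitary $u\in\mathfrak A$. Let $\mathcal Q$ be the group of automorphisms with $\alpha^{\pm1}(\mathfrak A_I)\preceq\mathfrak A_J$ whenever $I\Subset J$.

We call $\alpha$ *inner on* $\Sigma$ if $\alpha=\operatorname{Ad}u$ on $\mathfrak A_\Sigma$ for a unitary $u\in\mathfrak A$. The elements of $\mathcal Q$ that are inner on some neighbourhood of a direction $\theta$ form a normal subgroup. The class of $\alpha$ modulo this subgroup is its *germ* at $\theta$. For a closed set $Z$ of directions, $\mathcal Q(Z)$ consists of the elements whose germs outside $Z$ are trivial.

**Lemma 2.1.**

1. $\mathfrak A_\Sigma'\cap\mathfrak A=\mathfrak A_{\Sigma^c}$. If $\Sigma\ne\emptyset$ and $\Sigma\cup F\neq\Gamma$, then $\mathfrak A_{\Sigma\cup F}$ and $\mathfrak A_\Sigma$ are conjugate by a local unitary.
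2. An element of $\mathcal Q(Z)$ is inner on every closed set disjoint from $Z$. Elements of $\mathcal Q(\emptyset)$ are inner.
3. Locally generated automorphisms lie in $\mathcal Q$. If $h_s=h'_s$ for all sites outside $Z$, then $\alpha^h(\alpha^{h'})^{-1}\in\mathcal Q(Z)$.
4. $\mathcal Q(\{0,\frac12\})=\mathcal Q(0)\,\mathcal Q(\frac12)$.

The proof is in Appendix A. By (1), innerness, normality and Haag duality are unaffected by adding finitely many sites to a cone.

**Definition 2.2.** A *truncation* of $\beta_g$ is an element $\kappa_g\in\mathcal Q$ with the germs of $\beta_g$ on $(0,\frac12)$ and trivial germs on $(\frac12,1)$. Fix truncations, with $\kappa_1=\mathrm{id}$. A *$g$-wall at* $\theta\in(0,1)$ is an element of $\mathcal Q$ with the germ of $\kappa_g$ at $0$, the germs of $\beta_g$ on $(0,\theta)$, and trivial germs on $(\theta,1)$.

Restricting a generator of $\beta_g$ to $(0,\theta)$ produces truncations and walls, by Lemma 2.1(3). For any other truncation, correct these walls by an element of $\mathcal Q(0)$, using (4). Two $g$-walls at $\theta$ differ by an element of $\mathcal Q(\theta)$.

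By (4), we can choose $\nu_{g,h}\in\mathcal Q(0)$ with the same germ at $0$ as $\kappa_g\kappa_h\kappa_{gh}^{-1}$. Write ${}^g\nu=\kappa_g\nu\kappa_g^{-1}$. By (2), there are unitaries $u_{g,h,k}\in\mathfrak A$ with
$$\nu_{g,h}\,\nu_{gh,k}=\operatorname{Ad}u_{g,h,k}\circ{}^g\nu_{h,k}\,\nu_{g,hk}.\tag{2.1}$$
We take $\nu=\mathrm{id}$ and $u=1$ whenever an index is $1$.

For $\nu\in\mathcal Q(0)$ and an open arc $J\ni0$, let $v_J\in\mathfrak A$ implement $\nu$ on $J^c$. If $X$ has the germ of $\kappa_g$ at $0$, put
$$w_g(X,\nu)=\lim_{J\downarrow\{0\}}X(v_J)\,\kappa_g(v_J)^*.\tag{2.2}$$
The limit exists by Lemma 3.3. With $w=w_{gh}(\nu_{g,h}^{-1}\kappa_g\kappa_h,\nu_{k,l})$, the *anomaly cocycle* is
$$\tau(g,h,k,l)=u_{g,h,k}\;{}^g\nu_{h,k}(u_{g,hk,l})\;\kappa_g(u_{h,k,l})\;{}^g({}^h\nu_{k,l})(u_{g,h,kl}^*)\;\nu_{g,h}(w\,u_{gh,k,l}^*).\tag{2.3}$$

This formula does not involve $\omega$. It is the formula of [KX, Section 4], whose commutator pairing is our $\nu_{g,h}(w)$. There it is defined for circuits whose $H^2(G,\mathbb Q_+)$ index [SZJL, TLE] vanishes; Lemma 2.1(4) makes these restrictions unnecessary. Proposition 3.5 shows that $\tau$ is a $U(1)$-valued cocycle whose class is independent of the choices.

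### 2.3 Main results

**Definition 2.3.** A representation $\pi$ of $\mathfrak A$ is a *$g$-defect* if $\pi\circ b^{-1}$ is normal on $I^c$ for every $\theta\in(0,1)$, every $g$-wall $b$ at $\theta$, and every open arc $I\ni\theta$. The $1$-defects are called *anyons*.

**Remark 2.4.** Given finite-dimensional spins, tensor each site with a copy of $\ell^2$ in a fixed vector state, with trivial $G$-action. This tensors the cone algebras with type I factors and preserves the assumptions. It also preserves the defects. Indeed, on the ancillas a defect is normal on an arc and on its complement, hence normal, so the ancillas split off as a tensor factor. Under the hypotheses of [KVW], Definition 2.3 gives their defect sectors.

**Theorem 2.5.** *Suppose Assumptions 1 and 2 hold. The $\mathrm W^*$-categories $G\mathsf{Sec}_g$ of $g$-defects carry products $G\mathsf{Sec}_g\times G\mathsf{Sec}_h\to G\mathsf{Sec}_{gh}$ and natural unitary associators $a$. For objects of degrees $g,h,k,l$,*
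$$(1_X\otimes a_{Y,Z,W})\,a_{X,Y\otimes Z,W}\,(a_{X,Y,Z}\otimes1_W)=\tau(g,h,k,l)\;a_{X,Y,Z\otimes W}\,a_{X\otimes Y,Z,W}.\tag{2.4}$$
*The component $G\mathsf{Sec}_1$ is the braided category of anyons. If $[\tau]$ is trivial, then, after the associators are rescaled by a $3$-cochain, $G\mathsf{Sec}=\bigoplus_gG\mathsf{Sec}_g$ is a $G$-crossed braided $\mathrm W^*$-tensor category.*

For an on-site action one may take $\nu=\mathrm{id}$ and $u=1$, which recovers the theorem of [KVW, V].

Let $\mathcal C_g\subset G\mathsf{Sec}_g$ consist of the finite direct sums of irreducible objects, and put $\mathcal C=\mathcal C_1$. The symmetry acts on anyons, realized as endomorphisms, by $Y\mapsto Y^g=\beta_gY\beta_g^{-1}$. Call this action $\beta_*$.

We recall the obstruction from [ENO, Theorems 5.2 and 7.12, Section 8] and [CGPW]. For a modular category $\mathcal C$, the categorical group $\operatorname{Pic}(\mathcal C)$ of invertible module categories is equivalent to $\operatorname{Aut}^{br}(\mathcal C)$. A braided $G$-action therefore determines invertible module categories $\mathcal M_g$ and equivalences $\mathcal M_g\boxtimes_{\mathcal C}\mathcal M_h\to\mathcal M_{gh}$. These are associative up to isomorphisms of module functors. The pentagon for those isomorphisms fails by a scalar cocycle, as in (2.4), whose class is $O_4$. For finite $G$, the action comes from a faithfully graded $G$-crossed braided fusion category if and only if $O_4$ is trivial.

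**Theorem 2.6.** *Suppose Assumptions 1–3 hold. Every defect is a direct sum of irreducible ones. Each $\mathcal C_g$ is nonzero and has finitely many simple objects, and $\mathcal C$ is a unitary modular tensor category. Moreover*
$$O_4(\beta_*)=[\tau]\qquad\text{in }H^4(G,U(1)).$$

**Corollary 2.7.** *Under Assumptions 1–3, with $G$ finite, the following are equivalent:*

1. *$[\tau]$ is trivial;*
2. *after rescaling its associators, $\bigoplus_g\mathcal C_g$ is a faithfully graded $G$-crossed braided extension of $(\mathcal C,\beta_*)$;*
3. *$(\mathcal C,\beta_*)$ has some faithfully graded $G$-crossed braided extension.*

Our definitions are covariant under conjugation by a locally generated automorphism $\alpha$, symmetric or not. These conclusions therefore hold for all symmetries of all states $\omega\circ\alpha$ in the phase of a state satisfying Assumptions 2 and 3. However, Assumption 3 cannot simply be omitted.

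**Proposition 2.8.** *There is a circuit action of $\mathbb Z_2^4$ with nontrivial $[\tau]$ and an invariant pure state that satisfies Haag duality and has no nontrivial anyons.*

## 3. Symmetry defects

### 3.1 Defects as endomorphisms

Let $\mathfrak A^a$ be the norm closure of the union of the algebras $\mathcal R(K\cup F)$ with $K\Subset(0,1)$. Define $\mathfrak B\subset\mathfrak A^a$ in the same way with $K\Subset(0,\frac12)$. Unital endomorphisms of either algebra are determined by their restrictions to $\mathfrak A$.

If $\alpha\in\mathcal Q$ has the germs of $\beta_g$ on $(0,\frac12)$, then on each $\mathfrak A_{K\cup F}$ with $K\Subset(0,\frac12)$ it is an inner perturbation of $\beta_g$. Hence it extends to an automorphism of $\mathfrak B$. Likewise $\beta_g$ and the elements of $\mathcal Q(0)$ extend to $\mathfrak A^a$.

Let $X$ be a homomorphism from $\mathfrak A$ into $\mathfrak B$ or $\mathfrak A^a$, and let $b\in\mathcal Q$. Write $X\approx_\theta b$ if for every open arc $I\ni\theta$ we have $X=\operatorname{Ad}x\circ b$ on $\mathfrak A_{I^c}$, for a unitary $x$ in the target algebra. Note that, for any unitary $y$,
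$$X=\operatorname{Ad}x\circ X'\text{ on }P\quad\Longrightarrow\quad X=\operatorname{Ad}\big(X(y)\,x\,X'(y)^*\big)\circ X'\text{ on }yPy^*.\tag{3.1}$$
With the definition of $\mathcal Q$, this gives, whenever $XY$ is defined,
$$X\approx_\theta b,\quad Y\approx_\theta b'\quad\Longrightarrow\quad XY\approx_\theta bb'.\tag{3.2}$$

A $g$-defect $\rho$ on $\mathcal H$ is *localized in* $I\Subset(0,1)$ if $\rho=\rho'b$, where $b$ is a $g$-wall at an interior point of $I$ and $\rho'$ is the identity on $\mathfrak A_{I^c}$. By Haag duality, $\rho'(\mathfrak A_{K\cup F})\subset\mathcal R(K\cup F)$ for all arcs $K\supset I$.

**Lemma 3.1.** *Every nonzero $g$-defect is equivalent to one localized in any given $I$, with any given wall. A localized defect extends to an endomorphism of $\mathfrak A^a$, and intertwiners between localized $g$-defects lie in $\mathfrak A^a$. For arcs $I\Subset(0,\frac12)$, the same holds with $\mathfrak B$ in place of $\mathfrak A^a$.*

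*Proof.* The restriction of $\pi b^{-1}$ to $\mathfrak A_{I^c}$ gives a normal representation of the factor $\mathcal R(I^c)$ with infinite commutant. It is therefore unitarily equivalent to the identity representation. This proves the first claim.

Given $K\Subset(0,1)$, a wall at a direction preceding $\bar K$ is inner on $K$. So $\rho$ is normal on $K$. Since $b(\mathfrak A_K)\preceq\mathfrak A_{K'}$ for $K\Subset K'$, the extension of $\rho$ has the stated range.

Let $t$ intertwine $\rho_1'b_1$ with $\rho_2'b_2$, and let $K$ contain both localization arcs. Then $b_2b_1^{-1}=\operatorname{Ad}v$ on $\mathfrak A_{K^c}$ for some $v\in\mathfrak A$. Hence $\rho_2'(v)^*t\in\mathcal R(K^c)'=\mathcal R(K)$. ∎

We realize $G\mathsf{Sec}_g$ as the category of endomorphisms of $\mathfrak B$ that are conjugate, by a unitary in $\mathfrak B$, to a $g$-defect localized in some $I\Subset(0,\frac12)$. We adjoin a zero object. By the lemma, this is equivalent to the category of all $g$-defects, so it has direct sums and subobjects.

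The lemma and (3.2) show that a localized $g$-defect $X$ has the following property:

$(\ast)$ $X$ is an endomorphism of $\mathfrak A^a$ preserving $\mathfrak B$. For every $\theta\in(0,1)$ we have $X\approx_\theta b$ for a $g$-wall $b$ at $\theta$, with unitaries in $\mathfrak B$ when $\theta<\frac12$.

Conversely, $(\ast)$ gives $Xb^{-1}\approx_\theta\mathrm{id}$, and hence $X\in G\mathsf{Sec}_g$.

### 3.2 The product and its associator

It is convenient to work in a larger category which also contains the truncations. Let $\mathsf{Sol}_g$ consist of the unital endomorphisms $X$ of $\mathfrak B$ with $X\approx_{1/2}\kappa_g$. Its morphisms are the intertwiners in $\mathfrak B$. A wall at $\theta<\frac12$ differs from $\kappa_g$ by an element of $\mathcal Q([\theta,\frac12])$, so $G\mathsf{Sec}_g\subset\mathsf{Sol}_g$.

For morphisms $f:X\to X'$ in $\mathsf{Sol}_g$ and $f':Y\to Y'$ in $\mathsf{Sol}_h$, define
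$$X\otimes Y=\nu_{g,h}^{-1}XY,\qquad f\otimes f'=\nu_{g,h}^{-1}\big(fX(f')\big).$$
By (3.2), $X\otimes Y\in\mathsf{Sol}_{gh}$. If $b,b'$ are walls at $\theta$ for $g,h$, then $\nu_{g,h}^{-1}bb'$ is a $gh$-wall. Thus $(\ast)$ shows that $G\mathsf{Sec}$ is closed under $\otimes$.

**Definition 3.2.** We write $X_n\to X$ if, for every open arc $I\ni\frac12$, there are unitaries $z_n\in\mathfrak B$ with $\|z_n-1\|\to0$ such that $X_n=\operatorname{Ad}z_n\circ X$ on $\mathfrak A_{I^c}$ for large $n$.

Every set $K\cup F$ with $K\Subset(0,\frac12)$ lies in some such $I^c$. Hence $X_n\to X$ implies pointwise norm convergence on $\mathfrak B$. By (3.1), convergence is preserved by $\otimes$, and by composition on either side with any element of $\mathcal Q$ that acts on $\mathfrak B$ as above. A family of operators depending on objects is *continuous* if it takes convergent sequences to norm convergent ones.

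**Lemma 3.3.** *Let $X\in\mathsf{Sol}_g$ and $\nu\in\mathcal Q(0)$. The limit $w=w_g(X,\nu)$ in (2.2) exists in norm, does not depend on the $v_J$, and is continuous in $X$. It satisfies*
$$X\nu=\operatorname{Ad}w\circ{}^g\nu\circ X,\qquad f\,w_g(X,\nu)=w_g(X',\nu)\;{}^g\nu(f)\quad\text{for }f:X\to X'.$$

*Proof.* Choose $J_0\ni0$ with $X=\operatorname{Ad}x\circ\kappa_g$ on $\mathfrak A_{J_0}$, and put $v=v_{J_0}$. For $J\subset J_0$ we have $v^*v_J\in\mathfrak A_{J_0}$. Also $\operatorname{Ad}v_J\to\nu$ pointwise on $\mathfrak B$. Therefore
$$X(v_J)\kappa_g(v_J)^*=X(v)\,x\,\kappa_g(v)^*\cdot\kappa_g(v_J)x^*\kappa_g(v_J)^*\longrightarrow X(v)\,x\,\kappa_g(v)^*\;{}^g\nu(x^*).$$
Continuity follows on replacing $x$ by $z_nx$. The two identities follow by passing to the limit in $X\circ\operatorname{Ad}v_J=\operatorname{Ad}X(v_J)\circ X$ and $fX(v_J)=X'(v_J)f$. ∎

For $X,Y,Z$ of degrees $g,h,k$, define
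$$a_{X,Y,Z}=(\nu_{g,h}\nu_{gh,k})^{-1}\big(u_{g,h,k}\;w_g(X,\nu_{h,k})^*\big).\tag{3.3}$$
By Lemma 3.3 and (2.1), this is a natural, continuous unitary from $(X\otimes Y)\otimes Z$ to $X\otimes(Y\otimes Z)$. It equals $1$ if $h=1$, if $k=1$, or if $X=\mathrm{id}$.

All coherence equations will be deduced from the following lemma.

**Lemma 3.4.** *Let $\xi,\xi'$ be two families of unitary morphisms with the same source and target, natural and continuous in the variables $X_i\in\mathsf{Sol}_{g_i}$. If $\xi=c\,\xi'$ for a scalar $c$ when all $X_i=\kappa_{g_i}$, then $\xi=c\,\xi'$ everywhere.*

*Proof.* Let $X\in\mathsf{Sol}_g$, and let the arcs $I_n$ shrink to $\{\frac12\}$. Choose $x_n$ with $X=\operatorname{Ad}x_n\circ\kappa_g$ on $\mathfrak A_{I_n^c}$. The objects $\operatorname{Ad}x_n^*\circ X$ are unitarily isomorphic to $X$ and converge to $\kappa_g$. Do this in each variable. Along these sequences $\|\xi-c\,\xi'\|$ is constant by naturality, and it tends to $0$ by continuity. ∎

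**Proposition 3.5.** *The function $\tau$ is a normalized $U(1)$-valued $4$-cocycle, and (2.4) holds in $\mathsf{Sol}$. The class $[\tau]$ is independent of $\kappa,\nu,u$.*

*Proof.* First take the objects $\kappa_g,\kappa_h,\kappa_k,\kappa_l$. Every bracketing of them is an automorphism $m^{-1}\kappa_g\kappa_h\kappa_k\kappa_l$ of $\mathfrak B$. Since $\mathfrak B$ has trivial centre, the two paths around the pentagon differ by a scalar.

For an arrow $t$ with source labelled by $m$, put $\tilde t=m(t)$. Then $\widetilde{t_2t_1}=\tilde t_1\tilde t_2$. By (3.3), the three arrows on the left of (2.4) give, in the order in which they act,
$$u_{g,h,k},\qquad{}^g\nu_{h,k}(u_{g,hk,l}),\qquad\kappa_g(u_{h,k,l}).$$
The two arrows on the right give $\nu_{g,h}(u_{gh,k,l}w^*)$ and ${}^g({}^h\nu_{k,l})(u_{g,h,kl})$. The scalar is thus (2.3), and Lemma 3.4 extends (2.4) to all objects.

Inserting the object $\mathrm{id}$ shows that $\tau$ is normalized. The cocycle identity follows, as usual, by multiplying the faces of the associahedron on five objects.

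Let $\kappa',\nu',u'$ be other choices. Take $n_g\in\mathcal Q(0)$ such that $\kappa'_g$ and $n_g\kappa_g$ have the same germ at $0$. Then $X\mapsto n_gX$ identifies $\mathsf{Sol}_g$ with $\mathsf{Sol}'_g$. The automorphisms $\nu_{g,h}'^{-1}\,n_g\,{}^gn_h$ and $n_{gh}\nu_{g,h}^{-1}$ have the same germs, so they differ by an inner automorphism. With Lemma 3.3 this gives natural continuous unitaries
$$(n_gX)\otimes'(n_hY)\cong n_{gh}(X\otimes Y).$$
By Lemma 3.4 they match the two associators up to a scalar $3$-cochain. Hence $\tau'/\tau$ is a coboundary. ∎

### 3.3 The crossed braiding

**Lemma 3.6.** *Let $I\Subset(0,1)$ be an open arc containing $\frac12$, and let $Z$ be $I$ or $I^c$. An endomorphism of $\mathfrak B$ that fixes $\mathfrak A_Z$ pointwise also fixes $\mathfrak B\cap\mathfrak A_{Z^c}'$ pointwise.*

*Proof.* Let $y\in\mathfrak B\cap\mathfrak A_{Z^c}'$. Approximate it within $\epsilon$ by $y_0\in\mathcal R(K\cup F)$, where $K$ meets both $I$ and $I^c$. Slice $y_0$ by vector states on larger and larger finite subsets of $Z^c$. These slices fix $y$, so a weak limit point is again within $\epsilon$ of $y$. It lies in $\mathcal R(K\cup F)\cap\mathfrak A_{Z^c}'$, which equals $\mathcal R((K\cup F)\cap Z)$ by Haag duality. The endomorphism fixes this algebra by normality. ∎

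Let $S\in\mathsf{Sol}_1$ and $Y\in G\mathsf{Sec}_h$. For a small arc $I\ni\frac12$, write $S=\operatorname{Ad}x\circ S_0$ and $Y=\operatorname{Ad}y\circ Y_0$, where $S_0$ fixes $\mathfrak A_{I^c}$ and $Y_0$ fixes $\mathfrak A_I$. By Lemma 3.6, $S_0Y_0$ and $Y_0S_0$ agree on $\mathfrak A_I$ and on $\mathfrak A_{I^c}$, so they are equal. Define
$$e_{S,Y}=Y(x)\,y\,x^*\,S(y)^*:\ S\otimes Y\to Y\otimes S.$$

By the same lemma, $Y_0$ fixes every intertwiner between endomorphisms that are trivial on $\mathfrak A_{I^c}$. The corresponding statement holds for $S_0$ and $\mathfrak A_I$. Hence $e$ is independent of $x,y$ and natural in both variables. It is unchanged when $I$ shrinks, it is continuous in $S$, and $e_{\mathrm{id},Y}=1$. Lemma 3.4 now gives, with associators suppressed,
$$e_{S,Y\otimes Z}=(1\otimes e_{S,Z})(e_{S,Y}\otimes1),\qquad e_{S\otimes S',Y}=(e_{S,Y}\otimes1)(1\otimes e_{S',Y}).\tag{3.4}$$
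On $G\mathsf{Sec}_1$ the product is composition, and $e$ is the usual braiding of anyons.

*Proof of Theorem 2.5.* It remains to treat the case of trivial $[\tau]$. Rescale $u$ by a normalized cochain so that $\tau=1$. Then $\mathsf{Sol}$ is monoidal. Write $K_g$ for $\kappa_g$ regarded as an object. It is invertible, with inverse $\bar K_g=\kappa_g^{-1}\nu_{g,g^{-1}}$. Define monoidal functors
$$\gamma_g=K_g\otimes(-)\otimes\bar K_g.$$

*The functor $\gamma_g$ preserves defects.* Let $\sigma=\sigma'b$ be an $h$-defect localized in $I\Subset(0,\frac12)$. Then $\gamma_g(\sigma)=n_1\kappa_g\sigma\kappa_g^{-1}n_2$ with $n_1,n_2\in\mathcal Q(0)$. Let $\lambda$ be an inner perturbation of $\beta_g^{-1}\kappa_g$ that fixes $\mathfrak A_I$. It commutes with $\sigma'$, so
$$\lambda\sigma\lambda^{-1}=\sigma n,\qquad n=b^{-1}\lambda b\lambda^{-1}.$$
At each direction other than $0$, either $b$ or $\lambda$ has trivial germ. Thus $n\in\mathcal Q(0)$.

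It follows that $\gamma_g(\sigma)$ is isomorphic to $n_1\beta_g\sigma n\beta_g^{-1}n_2$, which is an endomorphism of $\mathfrak A^a$. If $b'$ is any $h$-wall, then $n_1\beta_gb'n\beta_g^{-1}n_2$ has the germ of $\gamma_g(K_h)$ at $0$, and so it is a $ghg^{-1}$-wall. By (3.2) and $(\ast)$, $\gamma_g(\sigma)\in G\mathsf{Sec}_{ghg^{-1}}$.

*The axioms.* We suppress associators and the cancellations of $K_g$ against $\bar K_g$. Lemma 3.4, in the variable $S$, gives
$$\gamma_g(e_{S,Y})=e_{\gamma_gS,\gamma_gY}.\tag{3.5}$$
For $X\in\mathsf{Sol}_g$ and a defect $Y$, put
$$c_{X,Y}=1_{K_g}\otimes e_{\bar K_g\otimes X,\,Y}:\ X\otimes Y\to\gamma_g(Y)\otimes X.$$
Define $\eta_{g,h}:\gamma_g\gamma_h\Rightarrow\gamma_{gh}$ by $\eta_{g,h}\otimes1=c_{K_g\otimes K_h,-}$. The first identity in (3.4) says that $c$ is multiplicative in $Y$. In particular $\eta_{g,h}$ is monoidal.

For $X'\in\mathsf{Sol}_h$, factor $\bar K_{gh}\otimes X\otimes X'$ as the product of the three objects
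$$\bar K_{gh}\otimes K_g\otimes K_h,\qquad\bar K_h\otimes(\bar K_g\otimes X)\otimes K_h,\qquad\bar K_h\otimes X'$$
of $\mathsf{Sol}_1$. Apply the second identity in (3.4), and apply (3.5) to the middle factor. This yields
$$c_{X\otimes X',Y}=(\eta_{g,h}\otimes1)(c_{X,\gamma_hY}\otimes1)(1\otimes c_{X',Y}).\tag{3.6}$$

Note that $c_{K_g,Y}=1$. Applying (3.6) to the two bracketings of $K_g\otimes K_h\otimes K_k$ proves that $\eta$ is associative. Applying it to $K_g\otimes Y=\gamma_g(Y)\otimes K_g$, for $Y\in G\mathsf{Sec}_h$, gives
$$(\eta_{g,h}\otimes1)\,\gamma_g(c_{Y,Z})=(\eta_{ghg^{-1},g}\otimes1)\,c_{\gamma_gY,\gamma_gZ}.$$
These are the axioms of a $G$-crossed braiding. ∎

## 4. Existence and finiteness of defects

Assumption 3 is in force in this section and the next. It provides a type I factor between $\mathcal R(I)$ and $\mathcal R(K)$ whenever $I\Subset K$. For separated $I,J$, the inclusion $\mathcal R(I\cup J)\subset\widehat{\mathcal R}(I\cup J)$ is irreducible, so it has a unique normal conditional expectation $\mathcal E$. If $\mu$ is its index, then $\mathcal E-\mu^{-1}\mathrm{id}$ is completely positive. Composing $\mathcal E$ with a normal slice over $J$ gives a normal conditional expectation
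$$\varepsilon_{I,J}:\widehat{\mathcal R}(I\cup J)\to\mathcal R(I).$$

We use two further facts. First, Haag duality gives $\mathcal R(K)\cap\mathcal R(K\setminus I)'=\mathcal R(I)$ for arcs $I\subset K$. Second, in a representation $\pi$ the projection onto the part normal on $\Sigma$ is central in $\pi(\mathfrak A_\Sigma)''$, so it commutes with $\pi(\mathfrak A)$. Normality can therefore be tested on a cyclic set of vectors.

### 4.1 Existence

**Lemma 4.1.** *If $\pi$ is normal on a neighbourhood of each point of a closed proper arc, then it is normal on that arc.*

*Proof.* Divide the circle into consecutive arcs $z,a,b,c,d$, and write unions by juxtaposition. By compactness it suffices to show that normality on $ab$ and on $bcd$ implies normality on $abc$.

Split $d=d_1d_2$, with $d_2$ adjacent to $z$. Take a type I factor between $\mathcal R(d_2za)$ and $\mathcal R(c)'$, and a normal conditional expectation of $B(\mathcal H)$ onto it. This expectation sends $\mathcal R(zabc)$ into
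$$\mathcal R(d_2)'\cap\mathcal R(c)'=\widehat{\mathcal R}(zab\cup d_1).$$
Composing with $\varepsilon_{zab,d_1}$ gives a normal unital completely positive map $\Phi:\mathcal R(zabc)\to\mathcal R(zab)$ that fixes $\mathcal R(za)$.

Write $\Phi=\sum_ik_i^*(\cdot)k_i$. Since $\Phi$ fixes $\mathcal R(za)$, each $k_i$ lies in $\mathcal R(za)'=\mathcal R(bcd)$. For the same reason $\Phi(\mathcal R(bc))\subset\mathcal R(b)$ and $\Phi(\mathcal R(abc))\subset\mathcal R(ab)$.

Let $\pi_1,\pi_2$ be the normal extensions of $\pi$ to $\mathcal R(ab)$ and $\mathcal R(bcd)$. For $x\in\mathfrak A_a$ and $y\in\mathfrak A_{bc}$,
$$\sum_i\pi_2(k_i)^*\pi(xy)\pi_2(k_i)=\pi(x)\,\pi_2(\Phi(y))=\pi_1(\Phi(xy)).$$
The right side is normal on $abc$. So the projection $q$ onto the part normal on $abc$ satisfies $q\pi_2(k_i)=\pi_2(k_i)$. It also commutes with $\pi_2(k_i)\in\pi(\mathfrak A)''$. Since $\sum_ik_i^*k_i=1$, we get $q=1$. ∎

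**Proposition 4.2.** *There is a nonzero $g$-defect for every $g\in G$.*

*Proof.* Choose small arcs $J\ni0$ and $\frac12\in I\Subset I_1\Subset I_2$. Write $(I\cup J)^c=W_r\cup W_l$, the right and left parts.

The representation $\kappa_g^{-1}$ is normal on $W_r$. After an inner perturbation it fixes $\mathfrak A_{W_l^+}$ for an arc $W_l^+\Supset W_l$, and then it maps $\mathfrak A_{W_r}$ into $\mathfrak A_{(W_l^+)^c}$. By the split property, it is normal on $W_r\cup W_l$. Hence it is unitarily equivalent to a representation $\varphi$ on $\mathcal H$ that fixes $\mathfrak A_{W_r\cup W_l}$.

We have $\varphi(\mathfrak A_{I_2})\subset\widehat{\mathcal R}(I_2\cup J)$. The map $\Psi=\varepsilon_{I_2,J}\circ\varphi$ on $\mathfrak A_{I_2}$ fixes $\mathfrak A_{I_2\setminus I}$, so $\Psi(\mathfrak A_I)\subset\mathcal R(I)$. Therefore
$$\psi(xy)=\omega(\Psi(x)\,y),\qquad x\in\mathfrak A_I,\ y\in\mathfrak A_{I^c},$$
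defines a state on $\mathfrak A$ that is normal on each $\mathfrak A_F$. It equals $\omega$ on $\mathfrak A_{I^c}$. Also $\psi\circ\kappa_g$ is normal on $\kappa_g^{-1}(\mathfrak A_{I_2})$, and $\mathfrak A_{I_1}\preceq\kappa_g^{-1}(\mathfrak A_{I_2})$.

Let $\pi=\pi_\psi\circ\kappa_g$. Then $\pi$ is normal on $I_1$, and $\pi\kappa_g^{-1}$ is normal on $I^c$. So $\pi$ is normal near every direction except $0$, while $\pi\kappa_g^{-1}$ is normal near $0$. If $b$ is a wall at $\theta$, it follows that $\pi b^{-1}$ is normal near every direction except $\theta$. By Lemma 4.1, $\pi$ is a $g$-defect. ∎

### 4.2 Finiteness

**Lemma 4.3.** *Every defect is a direct sum of irreducible defects.*

*Proof.* Take $I_0\Subset I\Subset I^+$, and $J$ separated from $I^+$. Let $\rho=\rho'b_1$ be localized in $I_0$. Choose a wall $b_2$ at a point of $J$, and perturb it by an inner automorphism so that $b_2b_1^{-1}(\mathfrak A_{I^c})\supset\mathfrak A_{(I^+)^c}$. Let $t$ be a unitary from $\rho$ to $\sigma=\sigma'b_2$, localized in $J$.

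For $x\in\mathcal R(I)$, the operator $txt^*$ commutes with $\sigma'(\mathfrak A_{(I^+)^c})$. So it lies in $\widehat{\mathcal R}(I^+\cup J)$ and commutes with $\sigma'(\mathfrak A_J)$. Consequently
$$\varepsilon_{J,I^+}(txt^*)\in\mathcal R(J)\cap\sigma'(\mathfrak A_J)'=\operatorname{End}(\sigma).$$
Thus $x\mapsto t^*\varepsilon_{J,I^+}(txt^*)t$ is a normal conditional expectation of $\mathcal R(I)$ onto $\operatorname{End}(\rho)\subset\mathcal R(I_0)$. Restrict it to an intermediate type I factor. The range of a normal conditional expectation on a type I factor is a direct sum of type I factors [To]. ∎

The next proof uses the left inverses of [DHR] and the two-interval analysis of [KLM, N13]. Lemmas 4.1 and 4.3 allow us to do without the PCT symmetry assumed in [KLM].

**Proposition 4.4.** *$\mathcal C$ is a unitary modular tensor category.*

*Proof.* Fix separated arcs $I,J\Subset(0,\frac12)$, with $I$ preceding $J$, and fix $I_0\Subset I$. Put $N=\mathcal R(I\cup J)$ and $M=\widehat{\mathcal R}(I\cup J)$. For anyons we use the wall $\mathrm{id}$.

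*Duals.* Let $\rho$ be irreducible and localized in $I_0$. Let $t$ be a unitary from $\rho$ to an anyon $\sigma$ localized in $J$; then $t\in M$. For $x\in\mathcal R(I)$, the element $\phi(x)=\mathcal E(txt^*)$ commutes with $\sigma(\mathfrak A_J)$, so it lies in $\mathcal R(I)$. The map $\phi$ fixes $\mathcal R(I\setminus I_0)$ and satisfies $\phi\rho=\mathrm{id}$. Since $\rho\phi(x)=t^*\mathcal E(txt^*)t$, the map $\mu\rho\phi-\mathrm{id}$ is completely positive.

Extend $\phi$ to $\mathfrak A$ by $\phi(xy)=\phi(x)y$ for $x\in\mathfrak A_{I_0}$ and $y\in\mathfrak A_{I_0^c}$. Let $\phi=V^*\bar\rho(\cdot)V$ be the minimal Stinespring dilation. Then $\bar\rho$ is normal on $I$ and on $I_0^c$. By Lemma 4.1 it is an anyon, and we localize it in $I_0$. From $\phi\rho=\mathrm{id}$ we get that $V$ intertwines $\mathrm{id}$ with $\bar\rho\rho$.

By the complete positivity above, $\rho\bar\rho(x)\rho(V)\xi\mapsto x\xi$ defines a bounded operator. Extended by zero, it is an intertwiner $T:\rho\bar\rho\to\mathrm{id}$ with $T\rho(V)=1$. This is one zigzag identity. The other zigzag composite is then an idempotent in $\operatorname{End}(\bar\rho)$, and its range is a dual of $\rho$. Dualizable objects have finite-dimensional endomorphism algebras [LR], so $\mathcal C$ is closed under products.

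*Generators of $M$.* Let $N\cong\mathcal R(I)\bar\otimes\mathcal R(J)$ act on $\mathcal H\otimes\mathcal H$, and form $\mathcal K=M\otimes_N(\mathcal H\otimes\mathcal H)$ using $\mathcal E$. Define a representation $\pi_1$ of $\mathfrak A$ on $\mathcal K$: let $\mathfrak A_I$ act by left multiplication on $M$, and let $\mathfrak A_{I^c}$ act on the first copy of $\mathcal H$. Define $\pi_2$ in the same way with $J$ and the second copy. These two representations commute.

If $I'\Supset I$ is separated from $J$, the expectation $\mathcal E'$ for $I'\cup J$ maps $M$ into $N$, so it extends $\mathcal E$. It follows that
$$\langle m\otimes\xi,\pi_1(x)\,m\otimes\xi\rangle=\langle\xi,\mathcal E'(m^*xm)\xi\rangle,\qquad x\in\mathfrak A_{I'}.$$
So $\pi_1$ is normal on $I'$ as well as on $I^c$, and it is an anyon. The same holds for $\pi_2$.

By Lemma 4.3, $\mathcal K$ is a sum of tensor products of irreducible anyons $\rho_i$ and $\sigma_i$, which we localize in $I$ and $J$ respectively. The sum is finite, because $N$ has finite-dimensional relative commutant in the basic construction of $N\subset M$.

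The inclusion $\mathcal H\otimes\mathcal H\to\mathcal K$ of the $i$-th summand commutes with $\mathcal R(I^c)\bar\otimes\mathcal R(J^c)$, which is the commutant of $N$. Since $M$ is a finitely generated projective $N$-module, this inclusion is $\xi\mapsto m_i\otimes\xi$ for some $m_i\in M$. The element $m_i$ intertwines $\rho_i\sigma_i$ with $\mathrm{id}$, and
$$m=\sum_im_i\,\mathcal E(m_i^*m)\qquad\text{for all }m\in M.\tag{4.1}$$

Apply (4.1) to the transporter $t$ above. Some $\mathcal E(m_i^*t)$ is nonzero, and its slices over $J$ intertwine $\rho$ with $\rho_i$. So every irreducible anyon is equivalent to one of the finitely many $\rho_i$.

*Nondegeneracy.* Write $(I\cup J)^c=L\cup L'$, with $L$ between $I$ and $J$. Let $\zeta$ be an irreducible anyon with trivial double braidings, localized in $L$. Let $t$ transport it to $\zeta'$, localized in $L'\cap(0,\frac12)$.

By their positions, $e_{\zeta,\rho_i}=1$ and $e_{\sigma_i,\zeta}=1$. Hence $e_{\zeta,\rho_i\sigma_i}=1$, and naturality gives $\zeta(m_i)=m_i$. Also $\zeta'(m_i)=m_i$, because $m_i\in\mathcal R(I\cup L\cup J)$. Thus $t$ commutes with $N$ and with every $m_i$. By (4.1),
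$$t\in M'=\mathcal R(L)\bar\otimes\mathcal R(L').$$
A nonzero slice of $t$ over $L'$ intertwines $\zeta$ with $\mathrm{id}$. ∎

Choose a surjection $p:\mathbb F\to G$ from a free group. Since $H^4(\mathbb F,U(1))$ is trivial, rescaling the associators makes $\bigoplus_{f\in\mathbb F}G\mathsf{Sec}_{p(f)}$ a monoidal category. Duals of defects will be taken there.

**Proposition 4.5.** *Irreducible defects have duals. The categories $\mathcal C_g$ are closed under products, and each has finitely many simple objects.*

*Proof.* Let $X\in\mathcal C_g$ be simple, and take a nonzero $Y$ of inverse degree. Then $X\otimes Y$ contains a simple anyon. After multiplying $Y$ by the dual of that anyon, we have an isometry $r:\mathrm{id}\to X\otimes Y$.

Since $Y\otimes X$ is a sum of simple anyons, there are a simple $Z\in\mathcal C$ and a morphism $t:Y\otimes X\to Z$ such that
$$s=(1_X\otimes t)(r\otimes1_X):X\to X\otimes Z$$
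is nonzero. Let $s':X\to X\otimes\bar Z$ correspond to $s^*$ under duality. Put
$$r'=(s'\otimes1_Y)\,r,\qquad d=\mathrm{ev}_Z\,(1_{\bar Z}\otimes t).$$
Then $(1_X\otimes d)(r'\otimes1_X)=s^*s$, which is a nonzero scalar. As before, a summand of $\bar Z\otimes Y$ is a dual $\bar X$ of $X$.

Closure under products follows from [LR]. Any simple $X'\in\mathcal C_g$ is contained in $X\otimes(\bar X\otimes X')$. It is therefore a summand of one of the finitely many objects $X\otimes Z$ with $Z\in\mathcal C$ simple. ∎

## 5. Anomaly matching

We must identify the autoequivalence of $\mathcal C$ determined by $\mathcal C_g$. For this we construct a crossed braiding between defects and anyons, which exists for every value of $\tau$. Observe first that $Y\mapsto Y^g$ is a strict monoidal action. It preserves $e$ by Lemma 3.4, so it is an action by braided functors.

**Lemma 5.1.** *For $X\in\mathsf{Sol}_g$ and anyons $Y$ there are natural unitaries $c^+_{X,Y}:X\otimes Y\to Y^g\otimes X$, equal to $e_{X,Y}$ when $g=1$. With associators suppressed, for $X'\in\mathsf{Sol}_h$,*
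$$c^+_{X,Y\otimes Y'}=(1\otimes c^+_{X,Y'})(c^+_{X,Y}\otimes1),\qquad c^+_{X\otimes X',Y}=(c^+_{X,Y^h}\otimes1)(1\otimes c^+_{X',Y}).\tag{5.1}$$

*Proof.* Let $\lambda\in\mathcal Q([\frac12,1])$. Say that unitaries $v_n\in\mathfrak A$ *approximate* $\lambda$ if, for every $K\Subset(0,\frac12)$ and every $F$, there are unitaries $z_n\to1$ in $\mathfrak A$ with $\lambda=\operatorname{Ad}(v_nz_n)$ on $\mathfrak A_{K\cup F}$ for large $n$. Such sequences exist, and $\operatorname{Ad}v_n\to\lambda$ pointwise on $\mathfrak B$.

Write $Y=\operatorname{Ad}y\circ Y_0$, where $Y_0$ fixes $\mathfrak A_{K^c}$. Let $v\in\mathfrak A$ implement $\lambda$ on $K$. Two choices of $v$ differ by an element of $\mathfrak A_{K^c}$, so $Y_0(v)v^*$ does not depend on the choice. Hence
$$k(\lambda,Y):=\lim_nY(v_n)v_n^*=y\,Y_0(v)v^*\,\lambda(y^*)$$
exists. It is a unitary from $\lambda Y$ to $Y\lambda$, natural in $Y$. It equals $w_1(Y,\lambda)$ for $\lambda\in\mathcal Q(0)$, and $e_{\lambda,Y}$ for $\lambda\in\mathcal Q(\frac12)$.

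If $v_n'$ approximates $\lambda'$, then $\lambda(v_n')v_n$ approximates $\lambda\lambda'$. By (3.1), $\beta_g(v_n)$ approximates $\beta_g\lambda\beta_g^{-1}$. The limit formula therefore gives
$$k(\lambda\lambda',Y)=k(\lambda,Y)\,\lambda(k(\lambda',Y)),\qquad k(\beta_g\lambda\beta_g^{-1},Y^g)=\beta_g(k(\lambda,Y)),$$
and also $k(\lambda,YY')=Y(k(\lambda,Y'))\,k(\lambda,Y)$.

For $\alpha=\beta_g\lambda$ put $k_g(\alpha,Y)=\beta_g(k(\lambda,Y))$, a unitary from $\alpha Y$ to $Y^g\alpha$. The preceding identities give
$$k_{gh}(\alpha\alpha',Y)=k_g(\alpha,Y^h)\;\alpha(k_h(\alpha',Y)).\tag{5.2}$$

Now define
$$c^+_{X,Y}=k_g(\kappa_g,Y)\;\kappa_g\big(e_{\kappa_g^{-1}X,\,Y}\big).$$
This is natural, continuous in $X$, and multiplicative in $Y$, which is the first identity in (5.1). By (5.2), it equals $k_g(X,Y)$ when $X\in\kappa_g\mathcal Q(\frac12)$.

By Lemma 3.4, it suffices to prove the second identity for $X=\kappa_g$ and $X'=\kappa_h$. Write $\nu=\nu_{g,h}$. By (3.3), the only nontrivial associator involved is
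$$a_{Y^{gh},X,X'}=\nu^{-1}\big(k(\nu,Y^{gh})^*\big)=k(\nu^{-1},Y^{gh}).$$
The identity thus reads
$$k_{gh}(\nu^{-1}\kappa_g\kappa_h,Y)=k(\nu^{-1},Y^{gh})\;\nu^{-1}\big(k_g(\kappa_g,Y^h)\,\kappa_g(k_h(\kappa_h,Y))\big),$$
which is (5.2) applied twice. ∎

*Proof of Theorem 2.6.* By Section 4, only the last assertion remains. Because $\tau$ is normalized, the pentagon holds whenever one of the four objects is an anyon. So each $\mathcal C_g$ is a $\mathcal C$-bimodule category, and the product induces bimodule functors
$$M_{g,h}:\mathcal C_g\boxtimes_{\mathcal C}\mathcal C_h\to\mathcal C_{gh}.$$
For the same reason $a$ gives isomorphisms of bimodule functors $M_{gh,k}(M_{g,h}\boxtimes1)\cong M_{g,hk}(1\boxtimes M_{h,k})$.

The functors $M_{g,h}$ are equivalences, as in [ENO, Theorem 6.1]. To see this, work over the free group and choose $0\ne X\in\mathcal C_g$. The faithful exact functor $\bar X\otimes-$ identifies $\mathcal C_{gh}$ with the category of modules in $\mathcal C_h$ over the algebra $\bar X\otimes X\in\mathcal C$. By the case $h=1$, that category is $\mathcal C_g\boxtimes_{\mathcal C}\mathcal C_h$. In particular each $\mathcal C_g$ is invertible.

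By (3.4), the maps $e_{Y,X}$ with $Y\in\mathcal C$ identify the right action on $\mathcal C_g$ with the one obtained from the left action through the braiding. They do so compatibly with the $M_{g,h}$. Hence $(\mathcal C_g,M_{g,h})$ is a monoidal functor $G\to\operatorname{Pic}(\mathcal C)$. By (2.4), its obstruction class is $[\tau]$.

The equivalence $\operatorname{Pic}(\mathcal C)\simeq\operatorname{Aut}^{br}(\mathcal C)$ sends $\mathcal M$ to the autoequivalence $\vartheta$ determined by isomorphisms
$$X\otimes Y\cong\vartheta(Y)\otimes X,\qquad X\in\mathcal M,\ Y\in\mathcal C,$$
which are monoidal in $Y$ and are isomorphisms of module functors in $X$. The monoidal structure of the equivalence is given by composing these isomorphisms across $\boxtimes_{\mathcal C}$.

For $\mathcal M=\mathcal C_g$, the maps $c^+$ are such isomorphisms with $\vartheta(Y)=Y^g$. This follows from the first identity in (5.1), and from the second with an anyon as first factor. The general case of the second identity says that $M_{g,h}$ is sent to the identity $(Y^h)^g=Y^{gh}$. So our functor $G\to\operatorname{Pic}(\mathcal C)$ corresponds to $\beta_*$, and $O_4(\beta_*)=[\tau]$. ∎

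*Proof of Corollary 2.7.* Assume (1). Theorems 2.5 and 2.6 give a faithfully graded $G$-crossed braided fusion category. The maps $c^+_{K_g,Y}$ give isomorphisms $\gamma_g(Y)\cong Y^g$ for anyons $Y$. By Lemma 3.4 these carry $c$ to $c^+$. Comparing (3.6) with (5.1) shows that they identify $(\gamma,\eta)$ on $\mathcal C$ with $\beta_*$. This proves (2), which implies (3). Finally, (3) forces $O_4(\beta_*)$ to be trivial, and Theorem 2.6 gives (1). ∎

## 6. An anomalous symmetry without anyons

*Proof of Proposition 2.8.* Put qubits on the triangular lattice, with its sites coloured $1,2,3$, and add ancillas as in Remark 2.4. For $i\le3$, the $i$-th generator of $\mathbb Z_2^4$ flips all qubits of colour $i$. The fourth generator applies the $CCZ$ gate to every triangle. This is a known anomalous symmetry (compare [KS, Section 5]). We compute its cocycle for completeness.

Let $H$ be the union of the hexagons centred at the sites of colour $3$ in the right half-plane. Its boundary is a path of alternating colours $1$ and $2$. Let $\kappa_g$ apply the flips on $H$, followed, if $g_4=1$, by the $CCZ$ gates in $H$. Then
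$$\kappa_g\kappa_h\kappa_{gh}^{-1}=Q^{g_3h_4},$$
where $Q$ applies $CZ$ gates along the boundary path.

Take $\nu_{g,h}=Q_+^{g_3h_4}$, where $Q_+$ is the part of $Q$ running upwards from a site $s$ of colour $1$. Flipping colour $2$ multiplies $Q_+$ by $\operatorname{Ad}\sigma^z_s$, and the other generators leave it unchanged. So we can take $u_{g,h,k}=(\sigma_s^z)^{g_2h_3k_4}$. The gates in $Q$ are diagonal, so $w=1$, and (2.3) gives
$$\tau(g,h,k,l)=(-1)^{g_1h_2k_3l_4}.$$
The alternating product of $\tau$ over the orderings of the four generators is $-1$. For a coboundary it would be $1$.

Now orient the lattice so that the horizontal axis is a lattice line. Reflection in this axis preserves the colours. Put every pair of mirror sites in the state $(|00\rangle+|11\rangle)/\sqrt2$, and every site on the axis in the state $|+\rangle$. The resulting pure state is invariant under the flips. It is also invariant under the fourth generator, since the gates on mirror triangles cancel on it.

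The state is a product over finite clusters, so Haag duality holds for every region. No pair crosses the vertical axis, so the algebras of the left and right half-planes are type I factors. An anyon is normal on both, and is therefore a multiple of the identity representation, as in [NO]. ∎

## 7. Discussion

Theorem 2.5 shows that the on-site hypothesis in the defect theorem can be replaced by the vanishing of one cohomology class. Under Assumption 3, this condition is also necessary for a faithfully graded extension to exist, and the class can be read off from the anyons.

The state of Section 6 has the trivial modular category as its anyon theory, but it violates the split property. We do not know whether finiteness of the index can be dropped from Theorem 2.6 when the split property holds and the anyon category is modular. We have not derived Assumptions 2 and 3 from a spectral gap, and we have not treated antiunitary symmetries.

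## Appendix A. Proof of Lemma 2.1

Fix a unit vector at each site. Let $E_\Sigma:\mathfrak A\to\mathfrak A_{\Sigma^c}$ be the slice by their product state on $\Sigma$.

**Part (1).** An element that commutes with $\mathfrak A_\Sigma$ is fixed by $E_F$ for all $F\subset\Sigma$, and hence by $E_\Sigma$. For the second claim, take a finite $F'\supset F$ meeting both $\Sigma$ and $(\Sigma\cup F)^c$. Then $\mathfrak A_{F'\cap\Sigma}$ and $\mathfrak A_{F'\cap(\Sigma\cup F)}$ are type $\mathrm I_\infty$ subfactors of $\mathfrak A_{F'}$ with infinite commutants, so they are unitarily conjugate.

**Part (2).** We first record a slicing argument.

(S) *If a $*$-subalgebra $P$ and its conjugate $uPu^*$ both lie in $\mathfrak A_{\Sigma^c}$, then $\operatorname{Ad}u|_P$ is implemented by a unitary in some $\mathfrak A_{\Sigma^c\cup F}$.*

Indeed, for large $F$ the element $E_{\Sigma\setminus F}(u)$ is close to $u$, hence invertible. It intertwines the inclusion of $P$ with $\operatorname{Ad}u|_P$, and so does its unitary part.

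Suppose $\alpha$ is inner on disjoint nonempty sets $\Sigma$ and $\Sigma'$. We may assume that it fixes $\mathfrak A_\Sigma$. Applying (S) to $P=\mathfrak A_{\Sigma'}$ shows that $\alpha$ is inner on $(\Sigma\setminus F)\cup\Sigma'$. If $\Sigma\cup\Sigma'\neq\Gamma$, then (1) and (3.1) show that it is inner on $\Sigma\cup\Sigma'$. Otherwise it is an inner perturbation of an automorphism of the type I factor $\mathfrak A_{\Sigma\cap F}$, so it is inner. Compactness now gives (2).

**Part (3).** This is a standard factorization argument; compare [NO]. By the Lieb–Robinson bounds [NSY, KSY], $\alpha^h(\alpha^{h'})^{-1}$ is locally generated by the family $\alpha_t^{h'}(h_s(t)-h'_s(t))$. In particular it is inner if $\sum_s\sup_t\|h_s(t)-h_s'(t)\|<\infty$.

Suppose $h$ vanishes outside $Z$, and let $I$ be a closed arc disjoint from $Z$. The distance from $s\in Z$ to the cone $I$ grows linearly in $|s|$. Replacing $h_s$ by $E_I(h_s)$ is therefore a summable change, and the new evolution fixes $\mathfrak A_I$. So $\alpha^h$ is inner on $I$.

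It remains to prove membership in $\mathcal Q$. Given any $h$ and arcs $I\Subset Z\Subset J$, let $h'$ be the restriction of $h$ to $Z$. Then $\alpha^h(\alpha^{h'})^{-1}$ is inner on $I$, and $\alpha^{h'}$ is inner on $J^c$. Hence $(\alpha^h)^{-1}(\mathfrak A_I)\preceq\mathfrak A_J$. The same argument applies to the inverse of $\alpha^h$.

**Part (4).** For automorphisms of finite range this is a stabilized form of the analysis in [GNVW]. To allow tails we need an intersection property.

**Lemma A.1.** *Let $\Gamma=U\sqcup D\sqcup D'$, with all three sets infinite. If $P\subset\mathfrak A_{U\cup D}$ and $uPu^*\subset\mathfrak A_{U\cup D'}$ for a unitary $u\in\mathfrak A$, then $P\preceq\mathfrak A_U$.*

*Proof.* By (1) we may enlarge $U$ by a finite set. After multiplying $u$ by a unitary in $\mathfrak A_U$, we may then assume that $\|u-1\|$ is as small as we like.

Represent $\mathfrak A$ on the infinite tensor product defined by the fixed vectors. Let $p$ project onto the product vector on $D$, so that $pxp=E_D(x)p$. Let $q$ be the slice of $u^*pu$ by the product vector on $D'$. Then $q$ is close to $p$ and commutes with $P$. For $x\in\mathfrak A_{U\cup D}$,
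$$qxp=E_{D'}\big(u^*E_D(ux)\big)p.$$
So left multiplication by $q$ preserves the norm closure $\mathcal V$ of $\mathfrak A_{U\cup D}\,p$.

Let $q_1$ be the spectral projection of $q$ for $(\frac12,1]$. Then $t=q_1p(pq_1p)^{-1/2}\in\mathcal V$ is a partial isometry from $p$ to $q_1$, and it is close to $p$. The formula $t^*xt=\varphi(x)p$ defines a $*$-homomorphism $\varphi:P\to\mathfrak A_U$ with $xt=t\varphi(x)$.

Finally, $put=t'p$ for some $t'\in\mathfrak A_{U\cup D'}$ close to $1$. Since $uxu^*$ commutes with $p$, we have $uxu^*t'=t'\varphi(x)$ for $x\in P$. The unitary part of $t'$ therefore conjugates $uPu^*$ into $\mathfrak A_U$. ∎

Now let $\alpha\in\mathcal Q(\{0,\frac12\})$. Let $U$ be the upper half-plane and $V$ its complement. Let $D\subset V$ consist of two small arcs adjoining $U$. Then $\alpha(\mathfrak A_U)\preceq\mathfrak A_{U\cup D}$. After an inner perturbation $\alpha$ fixes $\mathfrak A_D$, so also $\alpha(\mathfrak A_U)\subset\mathfrak A_{U\cup(V\setminus D)}$. Lemma A.1 gives $\alpha(\mathfrak A_U)\preceq\mathfrak A_U$, and the same holds for $\alpha^{-1}$.

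We can thus arrange that $u\mathfrak A_Uu^*\subset\alpha(\mathfrak A_U)\subset\mathfrak A_U$. By (S), we may take $u\in\mathfrak A_{U\cup F}$ with $F\subset V$. Perturbing $\alpha$ by $u^*$ gives
$$\mathfrak A_U\subset\alpha(\mathfrak A_U)\subset\mathfrak A_{U\cup F}.$$

Put $B=\mathfrak A_F\cap\alpha(\mathfrak A_V)'$. Let $x\in\alpha(\mathfrak A_U)$, and let $F'\subset U$ be finite. The slice $E_{U\setminus F'}(x)$ commutes with $\alpha(\mathfrak A_V)\subset\mathfrak A_V$, so it lies in $\mathfrak A_{F'}\bar\otimes B$. Hence $\alpha(\mathfrak A_U)$ is the closure of the union of the algebras $\mathfrak A_{F'}\bar\otimes B$.

It follows that $B'\cap\mathfrak A_F\subset\alpha(\mathfrak A_V)$, so $B$ is a factor. The product state composed with $\alpha^{-1}$ is normal on $\mathfrak A_F$ and factorizes over $B$ and $B'\cap\mathfrak A_F$. Therefore $\mathfrak A_F\cong B\bar\otimes(B'\cap\mathfrak A_F)$, and $B$ is of type I. As in (1), a local unitary absorbs $B$ into one site of $U$. After this perturbation, $\alpha$ preserves both $\mathfrak A_U$ and $\mathfrak A_V$.

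We now construct an automorphism $\nu$ that equals $\alpha$ on $\mathfrak A_U$ and fixes $\mathfrak A_V$. Let $F\subset V$ be any nonempty finite set, with matrix units $f_{ij}\in\mathfrak A_F$. By (1), $\alpha=\operatorname{Ad}v$ on $\mathfrak A_F$ for some $v\in\mathfrak A$. Choose an isometry $y\in\mathfrak A_V$ with range $f_{11}$, and put
$$v_F=\sum_i\alpha(f_{i1})\,\alpha(y)y^*f_{1i}.$$
Since $v^*\alpha(y)y^*\in f_{11}\mathfrak Af_{11}=f_{11}\mathfrak A_{F^c}$, this unitary lies in $v\mathfrak A_{F^c}\subset\mathfrak A$. It implements $\alpha$ on $\mathfrak A_F$ and commutes with $\mathfrak A_U$.

So $\operatorname{Ad}v_F^*\circ\alpha$ restricts to an automorphism of $\mathfrak A_{U\cup F}$ that equals $\alpha$ on $\mathfrak A_U$ and fixes $\mathfrak A_F$. These restrictions are compatible, and they define $\nu$.

By the gluing argument in (2), $\nu$ is inner on the complement of every open arc containing $0$. This implies $\nu\in\mathcal Q$, and so $\nu\in\mathcal Q(0)$. Finally $\nu^{-1}\alpha$ fixes $\mathfrak A_U$, so it lies in $\mathcal Q(\frac12)$. ∎
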